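\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}

\title{\bf Charged fermion masses and quark mixing from a stable vacuum in an extra dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that all nine charged fermion masses and the full CKM matrix, including its CP phase, can be reproduced on an interval with point interactions whose positions minimize the Casimir energy. We first prove that the minimal model of this kind cannot reproduce even the quark masses. The sign-changing scalar profile used in its published fit is unstable, and every stable profile obeys $\min(m_c/m_u,m_t/m_c)\le\max(m_s/m_d,m_b/m_s)$, which the data violate by a factor of five. We then let fermions share point interactions and add two neutral scalars and a derivative Yukawa coupling. We prove that the thirteen observables are obtained exactly at the global minimum of this model, and we give an explicit parameter set that matches each of them within $0.5\%$.
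\end{abstract}

\section{Introduction}

The Standard Model does not explain why there are three generations, or why their masses and mixing angles are hierarchical. Localizing fermions in an extra dimension turns such hierarchies into differences of overlap integrals~\cite{AS}. Point interactions add an explanation of the generations. Two of them cut an interval into three segments, and a single five-dimensional (5d) fermion then has one chiral zero mode on each segment~\cite{FNNS}. A gauge singlet scalar with Robin boundary conditions supplies a coordinate-dependent vacuum expectation value (VEV)~\cite{FNOS}, which distinguishes the three modes.

The quark and lepton data have been fitted in this framework with the positions of the point interactions chosen by hand, on an interval~\cite{FNNS} and, with a CP phase, on a circle~\cite{FNS,FNST}. The positions should instead minimize the Casimir energy, and this was found to give three equal segments~\cite{FMNS}. Fujimoto et al.~\cite{source} fitted the masses under that constraint. They obtained the quark masses to within about $25\%$, but the muon mass was too small by a factor of four, and there was no flavor mixing or CP violation. They improved the lepton masses by inserting off-diagonal entries by hand, and left a dynamical origin of mixing as an open problem. To our knowledge theirs is the best fit with dynamically determined positions. We call their setup the \emph{minimal model}.

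In this paper we obtain two results. First, the fit of Ref.~\cite{source} is made at a saddle point of the energy, and in any stable vacuum of the minimal model some quark mass is wrong by a factor of at least $1.5$. Second, an extension of the model on the same interval reproduces the nine masses and the four parameters of the Cabibbo--Kobayashi--Maskawa (CKM) matrix exactly, at its global minimum. The extension uses extra fields to displace the point interactions, an idea suggested but not worked out in Refs.~\cite{FMNS,source}. We adjust thirteen parameters to thirteen observables, so this is a reproduction of the data and not a prediction.

Section~\ref{sec:model} defines the model. Section~\ref{sec:dyn} determines its vacuum and excludes the minimal model. Section~\ref{sec:fit} proves the exact reproduction and gives an explicit parameter set. We conclude in section~\ref{sec:concl}.

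\section{The model with point interactions on an interval}\label{sec:model}

\subsection{Fields and boundary conditions}

We keep the length $L$ of the interval fixed and use $L/3$ as the unit of length, so that $0\le y\le3$. The minimal model contains one 5d generation: doublets $Q,\cL$ and singlets $\cU,\cD,\cE$, with real bulk masses $M_\Psi$. Each fermion feels two point interactions. On both sides of these points and at the ends of the interval, the right-handed part of a doublet and the left-handed part of a singlet vanish. The gauge fields, the Higgs doublet $H$ and a complex singlet $\Phi$ do not feel the points. The Higgs VEV $v/\sqrt2$ is constant, and there is no $|H|^2|\Phi|^2$ term. The singlet has the potential $M_\Phi^2|\Phi|^2+\frac\lambda2|\Phi|^4$ with $\lambda>0$, and obeys
\begin{equation}\label{robin}
\Phi(0)+L_+\Phi'(0)=0,\qquad \Phi(3)-L_-\Phi'(3)=0 .
\end{equation}
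The Yukawa terms are of the form $\cY_d\,\Phi\overline QH\cD$.

We make three changes.
\begin{itemize}
\item \emph{Shared points.} The five fermions feel six points in total:
\begin{equation}\label{share}
Q,\ \cE:\ (q_1,q_2),\qquad \cU:\ (u_1,u_2),\qquad \cD:\ (d_1,d_2),\qquad \cL:\ (u_1,d_2).
\end{equation}
\item \emph{Two neutral scalars.} Real free fields $X_1,X_2$ have bulk masses $M_{X_1},M_{X_2}>0$. The field $X_1$ feels $u_1$, and $X_2$ feels $d_1$. Each also feels three points of its own further to the right, as proposed for an exotic fermion in Ref.~\cite{source}. Dirichlet and Neumann conditions alternate from one point to the next, so every segment has one end of each type. These fields have no VEV and no massless mode.
\item \emph{Derivative Yukawa coupling.} We take
\begin{equation}\label{yuk}
S_{\rm Yukawa}\supset-\int d^4x\,dy\,\Bigl[\cY_d\,\Phi\,\overline QH\cD+i\cY_d'\,(\partial_M\Phi)\,\overline Q\Gamma^MH\cD+{\rm h.c.}\Bigr],
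\end{equation}
with $\Gamma^y=-i\gamma_5$, and likewise for $\cU$ and $\cE$. The new operator respects the symmetries of the minimal model, including $(H,\Phi)\to(-H,-\Phi)$. The phase of $\cY_d'/\cY_d$ will be the source of CP violation.
\end{itemize}
No coupling carries a generation index. As in Ref.~\cite{source}, we use the classical energy for $\Phi$, the one-loop Casimir energy at zero coupling for the positions, and the zero modes for the mass matrices. Neutrino masses are not considered.

\subsection{Three-generation mass matrices}

Consider a fermion with points $0=p_0<p_1<p_2<p_3=3$ and bulk mass $M$, and put $\ell_i=p_i-p_{i-1}$. Its $i$-th zero mode is supported on $(p_{i-1},p_i)$, where it equals~\cite{FNNS}
\begin{equation}
g_i=n(-M,\ell_i)\,e^{M(y-p_i)}\quad\text{or}\quad f_i=n(M,\ell_i)\,e^{-M(y-p_i)},\qquad
n(M,\ell)=\sqrt{\frac{2M}{e^{2M\ell}-1}},
\end{equation}
for a doublet or a singlet, respectively. With $\langle\Phi\rangle=\phi(y)$, the mass matrices are
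\begin{equation}\label{overlap}
\cM^\psi_{ij}=\int_0^3dy\;Y_\psi\,g_i\,f_j,\qquad
Y_\psi=\frac v{\sqrt2}\bigl(\cY_\psi\phi+\cY'_\psi\phi'\bigr)\qquad(\psi=u,d,e).
\end{equation}

We will find $q_i=i$, with the points of the quark singlets slightly to the left of these. The quark matrices are then upper bidiagonal. They simplify if the singlet points are at $i-x_i/M_Q$ and $M_Q\to\infty$. The mode $g_i$ concentrates just to the left of $y=i$, and a fraction $e^{-x_i}$ of its integral lies to the left of the singlet point. The mode $f_j$ tends to $n(M,1)$ at its right end and to $w\,n(M,1)$ at its left end, where $w=e^{M}$. Holding $\hat Y=\sqrt{2/M_Q}\;n(M,1)\,Y$ fixed and writing $\hat Y_i=\hat Y(i)$, we get
\begin{equation}\label{thin}
\cM\longrightarrow
\begin{pmatrix}
\hat Y_1e^{-x_1}&w\hat Y_1(1-e^{-x_1})&0\\
0&\hat Y_2e^{-x_2}&w\hat Y_2(1-e^{-x_2})\\
0&0&\hat Y_3
\end{pmatrix}.
\end{equation}
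The convergence is uniform when the parameters range over a compact set.

\section{Dynamics of the model and its implications}\label{sec:dyn}

\subsection{Stabilization of the point interactions}

A segment of length $\ell$ contributes the energy $e$ for a Dirac fermion and $e_X$ for one of the scalars:
\begin{align}
e(M,\ell)&=-\frac1{4\pi^2}\int_{|M|}^\infty d\omega\;\omega(\omega^2-M^2)\ln\bigl(1-e^{-2\ell\omega}\bigr),\\
e_X(M,\ell)&=\frac1{16\pi^2}\int_{|M|}^\infty d\omega\;\omega(\omega^2-M^2)\ln\bigl(1+e^{-2\ell\omega}\bigr).
\end{align}
Expanding the logarithm in $e$ gives the series of Ref.~\cite{FMNS}. The energy $e_X$ describes the well-known repulsion between a Dirichlet and a Neumann wall~\cite{FW,EOS}.\footnote{The statistics matters. A massless fermion with the mixed conditions proposed in Ref.~\cite{source} has the energy $-4e_X(0,\ell)$, and draws a point toward the nearer wall.} The total energy $E$ is the sum over all segments, with multiplicities $6,3,3,2,1$ for $Q,\cU,\cD,\cL,\cE$.

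The second derivatives with respect to $\ell$ are
\begin{equation}
k(M,\ell)=\int_{|M|}^\infty\frac{d\omega}{4\pi^2}\frac{\omega^3(\omega^2-M^2)}{\sinh^2\ell\omega},\qquad
k_X(M,\ell)=\int_{|M|}^\infty\frac{d\omega}{16\pi^2}\frac{\omega^3(\omega^2-M^2)}{\cosh^2\ell\omega}.
\end{equation}
Both are positive, and both decrease strictly to zero as $|M|$ grows. The Hessian of $E$ is therefore a sum of squared changes of segment lengths with positive weights, and it is positive definite. The allowed positions, ordered for each field, form a bounded convex region, and $E$ diverges on its boundary. Hence \emph{$E$ has exactly one stationary point, which is its global minimum.}

Stationarity in $q_1$, $q_2$ and $u_2$ gives
\begin{equation}\label{simple}
q_1=1,\qquad q_2=2,\qquad u_2=\tfrac12(u_1+3).
\end{equation}
The points felt only by $X_1$ or $X_2$ divide $(u_1,3)$ or $(d_1,3)$ into four equal parts. The remaining conditions, for $d_2$, $u_1$ and $d_1$, are
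\begin{align}
2\int_{3-d_2}^{d_2-u_1}k(M_\cL,s)\,ds&=3\int_{d_2-d_1}^{3-d_2}k(M_\cD,s)\,ds,\label{bal1}\\
\int_{(3-u_1)/4}^{u_1}k_X(M_{X_1},s)\,ds&=3\int_{u_1}^{u_2-u_1}k(M_\cU,s)\,ds+2\int_{u_1}^{d_2-u_1}k(M_\cL,s)\,ds,\label{bal2}\\
\int_{(3-d_1)/4}^{d_1}k_X(M_{X_2},s)\,ds&=3\int_{d_1}^{d_2-d_1}k(M_\cD,s)\,ds.\label{bal3}
\end{align}
The scalars push $u_1$ and $d_1$ to the left, and the lepton doublet passes part of the displacement of $u_1$ on to $d_2$. In the minimal model the same argument gives the points $(1,2)$ for every fermion.

\subsection{Stability of the singlet VEV}\label{sec:vev}

The singlet energy is
\begin{equation}
W[\Phi]=\int_0^3dy\Bigl(|\Phi'|^2+M_\Phi^2|\Phi|^2+\frac\lambda2|\Phi|^4\Bigr)-\frac{|\Phi(0)|^2}{L_+}-\frac{|\Phi(3)|^2}{L_-},
\end{equation}
where a boundary term is dropped at a Dirichlet end. At a stationary point the current ${\rm Im}(\Phi^*\Phi')$ is constant, and it vanishes by Eq.~\eqref{robin}. Up to a constant phase, $\Phi$ is thus a real solution of
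\begin{equation}\label{eom}
\phi''=M_\Phi^2\phi+\lambda\phi^3 .
\end{equation}

\medskip\noindent
{\bf Result A.} \emph{A nonzero solution without a node in $(0,3)$ is the global minimum of $W$, and it is unique up to a phase. A solution with a node in $(0,3)$ has a tachyonic fluctuation.}
\medskip

The argument is standard; see Refs.~\cite{TT,BO} for related statements. Let $\mathcal H=-\partial_y^2+M_\Phi^2+\lambda\phi^2$ with the conditions~\eqref{robin}. Since $\mathcal H\phi=0$, we have $W[\phi]=-\frac\lambda2\int\phi^4$, and so
\begin{equation}
W[\Phi]-W[\phi]=\langle\Phi,\mathcal H\Phi\rangle+\frac\lambda2\int_0^3dy\,\bigl(|\Phi|^2-\phi^2\bigr)^2 .
\end{equation}
If $\phi$ has no node, it is the nondegenerate ground state of $\mathcal H$. Both terms are then nonnegative, and they vanish only for $\Phi=e^{i\vartheta}\phi$. If $\phi$ has a node, Sturm's theorem gives a real normalized ground state $\chi$ with a negative eigenvalue $-\omega^2$. The choice $\Phi=\phi+i\epsilon\chi$ changes the energy by $-\epsilon^2\omega^2+O(\epsilon^4)$. This proves Result A.

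The profile in the fit of Ref.~\cite{source} is a Jacobi function ${\rm sc}$ with a zero at $y=0.33L$. It is therefore unstable.

For the extended model we put $M_\Phi=\alpha>0$ and use the solution with $\phi(1)=\phi_0>0$ and $\phi'(1)=0$. We choose $L_\pm$ so that Eq.~\eqref{robin} holds. This solution has no node, so it is the vacuum. As $\lambda\phi_0^2\to0$, the ratio $\phi/\phi_0$ and its derivative converge uniformly to $\cosh\alpha(y-1)$ and its derivative. Weak-field profiles of this kind were also used in Refs.~\cite{FNNS,FNS}. In this limit, varying $\cY$ and $\cY'$ makes $Y$ run over all solutions of $Y''=\alpha^2Y$, and these satisfy
\begin{equation}\label{rec}
Y(y-1)+Y(y+1)=T\,Y(y),\qquad T=2\cosh\alpha .
\end{equation}
Conversely, any triple with $\hat Y_1+\hat Y_3=T\hat Y_2$ comes from a unique pair $(\cY,\cY')$.

\subsection{A mass inequality for the minimal model}

In the minimal model the mass matrices are diagonal. The mass on segment $i$ is a sector-dependent constant times
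\begin{equation}
S_i(a)=\int_0^1dt\;\phi(i-1+t)\,e^{at},
\end{equation}
with $a_u=M_Q-M_\cU$ and $a_d=M_Q-M_\cD$. The up and down sectors must assign the generations to the segments in the same order, since otherwise the CKM matrix is a nontrivial permutation. We allow any common order.

\medskip\noindent
{\bf Result B.} \emph{In every stable vacuum of the minimal model with $\phi\ne0$, for all bulk masses, all $L_\pm$ and any real $M_\Phi^2$,}
\begin{equation}\label{nogo}
\min\Bigl(\frac{m_c}{m_u},\frac{m_t}{m_c}\Bigr)\le\max\Bigl(\frac{m_s}{m_d},\frac{m_b}{m_s}\Bigr).
\end{equation}

By Result A we may take $\phi>0$ on $(0,3)$. Define $\rho(t)=\phi(t+1)/\phi(t)$ on $(0,2)$. The ratios $r_1=S_2/S_1$ and $r_2=S_3/S_2$ are the averages of $\rho$ over $(0,1)$ and $(1,2)$ with the weight $\phi\,e^{at}$. We need two facts.

\emph{(i) Either $\rho$ is monotone, or $\phi$ is decreasing, or $\phi$ is increasing and $\ln\rho$ is convex.} The first integral of Eq.~\eqref{eom} is $\phi'^2=2I+M_\Phi^2\phi^2+\frac\lambda2\phi^4$ with a constant $I$. It gives
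\begin{equation}\label{logphi}
(\ln\phi)''=\frac\lambda2\phi^2-\frac{2I}{\phi^2}.
\end{equation}
If this has a fixed sign, as it does for $I\le0$, then $\rho$ is monotone. Let $I>0$.
\begin{itemize}
\item Suppose that $\phi'$ vanishes somewhere and $\phi$ is not constant. Then the polynomial $2I+M_\Phi^2s+\frac\lambda2s^2$ has positive roots $s_-<s_+$ with $s_-s_+=4I/\lambda$. Either $\phi^2\le s_-$ everywhere or $\phi^2\ge s_+$ everywhere. In both cases Eq.~\eqref{logphi} has a fixed sign.
\item Suppose that $\phi'>0$ everywhere. Then $(\ln\phi)''$ increases with $y$, so $(\ln\rho)''>0$.
\end{itemize}
In the remaining cases $\phi$ is constant or decreasing.

\emph{(ii) If $F\ge0$ for $t<t_0$ and $F\le0$ for $t>t_0$, then $\int Fe^{at}dt>0>\int Fe^{a't}dt$ implies $a<a'$.} Indeed, the derivative of $\int Fe^{a(t-t_0)}dt$ with respect to $a$ is nonpositive. This is the simplest case of the variation-diminishing property of the exponential kernel~\cite{Karlin}.

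Suppose now that Eq.~\eqref{nogo} fails. Choose $c>1$ below both up-type ratios and above both down-type ratios.

If the masses are monotone along the interval, a reflection makes them increasing. Then $\phi$ is not decreasing, so by (i) the set $\{\rho<c\}$ is an interval. Since $r_1(a_d)<c$ and $r_2(a_d)<c$, this interval meets both $(0,1)$ and $(1,2)$, and it contains $t=1$. Apply (ii) to $F=(\rho-c)\phi$ on $(0,1)$ to get $a_u<a_d$. Apply it to $-F$ on $(1,2)$ to get $a_d<a_u$. This is a contradiction.

If the lightest or the heaviest generation is in the middle, then $\phi$ is not monotone, so $\rho$ is monotone by (i). By (ii), $r_1$ and $r_2$ are then monotone functions of $a$ in the same direction. But the up-type hierarchy is steeper at both steps, so for these orders one of $r_1,r_2$ rises and the other falls on passing from $a_d$ to $a_u$. This is again a contradiction, and Result B follows.

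For the running masses at $M_Z$~\cite{HZ}, the two sides of Eq.~\eqref{nogo} are $271$ and $53.4$. At least one quark mass must therefore be wrong by a factor of $(271/53.4)^{1/4}\simeq1.5$ or more. The violation persists at every scale tabulated in Ref.~\cite{HZ}, up to $10^{12}$~GeV. With the input masses of Ref.~\cite{source}, the two sides are $119$ and $41$.

\section{Masses and mixing on an interval}\label{sec:fit}

We return to the extended model. Let $R_{ij}(\theta)$ be the rotation with the block $\left(\begin{smallmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{smallmatrix}\right)$ in the $ij$ plane. We use the Fritzsch--Xing form of the CKM matrix~\cite{FX},
\begin{equation}\label{FX}
V=R_{12}(\theta_u)^T\,{\rm diag}(e^{-i\varphi},1,1)\,R_{23}(\Theta)\,R_{12}(\theta_d).
\end{equation}
The moduli $|V_{us}|,|V_{ub}|,|V_{cb}|,|V_{td}|$ fix the three angles and $\cos\varphi$. The sign of $\sin\varphi$ is that of the Jarlskog invariant $J$.

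A \emph{data point} is the list of these four moduli and the logarithms of the nine masses. Let $\Omega$ be the set of data points with $m_e<m_\mu$, $0<\varphi<\pi$ and
\begin{equation}\label{domain}
\begin{gathered}
240\le\frac{m_t}{m_c}\le340,\quad 400\le\frac{m_c}{m_u}\le650,\quad
45\le\frac{m_b}{m_s}\le60,\quad 17\le\frac{m_s}{m_d}\le23,\\
16.5\le\frac{m_e+m_\tau}{m_\mu}\le17.5,\qquad 0.037\le\Theta\le0.05,\\
0.07\le\tan\theta_u\le0.11,\qquad 0.18\le\tan\theta_d\le0.24 .
\end{gathered}
\end{equation}
The measured values~\cite{PDG} are $\tan\theta_u=0.089$, $\tan\theta_d=0.209$, $\Theta=0.042$ and $\varphi=93^\circ$. The central mass ratios of Ref.~\cite{HZ} satisfy Eq.~\eqref{domain} at all tabulated scales from $M_Z$ to $10^{12}$~GeV.

For a data point $z_*$, let $B$ be the closed box centered at $z_*$ with half-width $10^{-3}$ in each logarithm and $10^{-4}$ in each modulus. For the measured values, $B\subset\Omega$.

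\medskip\noindent
{\bf Result C.} \emph{Let $B\subset\Omega$, and fix any $M_\cE$. For every sufficiently large $M_Q$, the other parameters can be chosen so that the global minimum of $W$ and $E$ gives exactly the nine masses and four moduli of $z_*$, with either sign of $J$.}

\subsection{Derivation of the exact reproduction}\label{sec:proof}

We construct parameters that depend continuously on $z\in B$ and reproduce $z$ up to a small error. A fixed-point argument then removes the error.

\paragraph{Step 1: diagonalization.}
Given $m_1<m_2$ and $\theta$, define an upper triangular $2\times2$ matrix $N$ by
\begin{equation}\label{N}
N_{22}=\sqrt{m_1^2\sin^2\theta+m_2^2\cos^2\theta},\quad
N_{12}=\frac{(m_2^2-m_1^2)\sin\theta\cos\theta}{N_{22}},\quad
N_{11}=\frac{m_1m_2}{N_{22}} .
\end{equation}
Then $NN^T=R_{12}(\theta)\,{\rm diag}(m_1^2,m_2^2)\,R_{12}(\theta)^T$.

Now let $\cM$ be a $3\times3$ upper bidiagonal matrix with positive entries. Put $\tan\theta'=\cM_{23}/\cM_{33}$ and $\hat m_3=\cM_{33}/\cos\theta'$. Then
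\begin{equation}\label{factor}
R_{23}(\theta')^T\cM=\begin{pmatrix}\hat N&0\\0&\hat m_3\end{pmatrix}(1+\zeta E_{32}),\quad
\hat N=\begin{pmatrix}\cM_{11}&\cM_{12}\\0&\cM_{22}\cos\theta'\end{pmatrix},\quad
\zeta=\frac{\cM_{22}\sin\theta'}{\hat m_3},
\end{equation}
where $E_{32}$ is the matrix unit. Let $\hat m_1,\hat m_2,\hat\theta$ describe $\hat N$ as in Eq.~\eqref{N}. Assume that $\hat m_2\ge16\hat m_1$, $\hat m_3\ge45\hat m_2$ and $\tan\theta'\le0.072$. Then
\[
\zeta\le\frac{\hat m_2}{\hat m_3}\tan\theta'\le1.6\times10^{-3},\qquad
\xi\equiv\zeta\frac{\hat m_2}{\hat m_3}\le3.6\times10^{-5}.
\]
We claim that the singular values $m_k$ and the left singular vectors $o_k$ of $\cM$ obey
\begin{equation}\label{err}
\bigl|\ln(m_k/\hat m_k)\bigr|\le\zeta/2,\qquad
\bigl\|o_k-\text{($k$-th column of }R_{23}(\theta')R_{12}(\hat\theta))\bigr\|\le1.1\,\xi .
\end{equation}

The first bound holds because the singular values of $1+\zeta E_{32}$ lie between $e^{-\zeta/2}$ and $e^{\zeta/2}$. For the second, use the columns of $R_{23}R_{12}$ as a basis. There $\cM\cM^T$ has the diagonal $(\hat m_1^2,\hat m_2^2,(1+\zeta^2)\hat m_3^2)$. Its only other entries are $\gamma_i$ at $(i,3)$ and $(3,i)$, $i=1,2$, with $\|\gamma\|\le\xi\hat m_3^2$. The eigenvalue equations give the following bounds for a unit eigenvector $b$:
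\begin{itemize}
\item For $k=3$, $\|(b_1,b_2)\|\le\|\gamma\|/(m_3^2-\hat m_2^2)\le1.01\xi$.
\item For $k=1,2$, $|b_3|\le\|\gamma\|/(\hat m_3^2-m_2^2)\le1.01\xi$. The other small component, $i=3-k$, is $|\gamma_ib_3|/|m_k^2-\hat m_i^2|\le1.02\zeta^2\le0.08\xi$.
\end{itemize}
This proves Eq.~\eqref{err}.

\paragraph{Step 2: up-type quarks.}
Fix $\alpha$ by $T=(m_e+m_\tau)/m_\mu$. By Eq.~\eqref{simple}, the displacements of $u_1$ and $u_2$ must be in the ratio $2:1$. We therefore use $(2x,x)$ for $(x_1,x_2)$ in Eq.~\eqref{thin}, and write $\sigma=e^{-x}$.

Take $N$ from $(m_u,m_c,\theta_u)$. Let $\sigma$ be the larger root of $m_t\sigma^2-TN_{22}\sigma+N_{11}=0$, and set
\begin{equation}
\hat Y_1=\frac{N_{11}}{\sigma^2},\qquad \hat Y_2=\frac{N_{22}}\sigma,\qquad \hat Y_3=m_t,\qquad
e^{M_\cU}=\frac{N_{12}}{N_{11}}\frac{\sigma^2}{1-\sigma^2}.
\end{equation}
The quadratic equation is just $\hat Y_1+\hat Y_3=T\hat Y_2$. The matrix~\eqref{thin} now has the upper left block $N$, the entry $\cM_{33}=m_t$, and
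\begin{equation}
\tan\theta_u'=\frac{N_{12}N_{22}}{N_{11}m_t}\,\frac\sigma{1+\sigma}.
\end{equation}
On $\Omega$ we have $0.994\le N_{22}/m_c\le1$ and $4N_{11}m_t/(TN_{22})^2<0.013$. Thus $\sigma$ is real, and
\begin{equation}\label{upb}
13.7\le e^x\le20.9,\qquad 0.003\le\theta_u'\le0.021 .
\end{equation}

\paragraph{Step 3: down-type quarks.}
Put $\theta_d'=\Theta+\theta_u'$, which lies in $[0.040,0.071]$. Take $N$ from $(m_d,m_s,\theta_d)$, and define
\begin{equation}
\cM_{11}=N_{11},\quad \cM_{12}=N_{12},\quad \cM_{22}=\frac{N_{22}}{\cos\theta_d'},\quad
\cM_{23}=m_b\sin\theta_d',\quad \cM_{33}=m_b\cos\theta_d' .
\end{equation}
For $s>0$ let
\begin{equation}
\hat Y_1=(\cM_{11}+s\cM_{12})e^{-i\varphi},\qquad \hat Y_2=\cM_{22}+s\cM_{23},\qquad \hat Y_3=T\hat Y_2-\hat Y_1 .
\end{equation}
The function $|\hat Y_3|^2-\cM_{33}^2$ is a quadratic in $s$ with a positive leading coefficient. It is negative at $s=0$, because $T\cM_{22}+\cM_{11}<18m_s<\cM_{33}$. Let $s$ be its unique positive root, and set
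\begin{equation}
e^{M_\cD}=1/s,\qquad e^{x_1}=|\hat Y_1|/\cM_{11},\qquad e^{x_2}=\hat Y_2/\cM_{22}.
\end{equation}
The matrix~\eqref{thin} then equals ${\rm diag}(e^{-i\varphi},1,e^{i\varphi'})\,\cM$, where $\varphi'=\arg\hat Y_3$.

On $\Omega$ we have $0.972\le N_{22}/m_s\le0.985$ and $0.174\le\sin\theta_d\cos\theta_d\le0.227$. We also have
\[
\frac{|\hat Y_1|}{\hat Y_2}\le\max\Bigl(\frac{\cM_{11}}{\cM_{22}},\frac{\cM_{12}}{\cM_{23}}\Bigr)\le0.13 .
\]
Hence $|\varphi'|\le0.008$, and $\cM_{33}/(T\hat Y_2)$ is within $0.008$ of one. These bounds give
\begin{equation}\label{downb}
2.5\le e^{x_2}\le3.8,\qquad
0.34\le r\equiv\frac{e^{x_2}-1}{e^{x_1}-1}
=\frac{m_dm_sm_b\sin\theta_d'\cos\theta_d'}{N_{22}(m_s^2-m_d^2)\sin\theta_d\cos\theta_d}\le1.5 .
\end{equation}

\paragraph{Step 4: the Casimir minimum.}
We now make the positions
\begin{equation}
u_1=1-\frac{2x}{M_Q},\qquad u_2=2-\frac x{M_Q},\qquad d_i=i-\frac{x_i}{M_Q}
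\end{equation}
the minimum of $E$. Define $\Delta=2x_2-x_1$ and $\Gamma=x-x_2$. Equations~\eqref{upb} and~\eqref{downb} have three consequences:
\begin{itemize}
\item $1/(e^{x_2}+1)<r<e^{x_2/2}+1$, which is equivalent to $\Delta>0$ and $2x_1>x_2$.
\item $\Gamma\ge\ln(13.7/3.8)>1.28$.
\item $e^\Delta=e^{2x_2}/[1+(e^{x_2}-1)/r]$ increases with $x_2$ and $r$ in the range~\eqref{downb}. So $e^\Delta\le5.04$ and $\Delta<1.62$.
\end{itemize}
In particular, $0<3\Delta<4\Gamma$.

The two integration ranges in Eq.~\eqref{bal1} have lengths $2\Gamma/M_Q$ and $\Delta/M_Q$, and both shrink to $s=1$. As $M_Q\to\infty$, that equation becomes
\begin{equation}
k(M_\cL,1)=\frac{3\Delta}{4\Gamma}\,k(M_\cD,1).
\end{equation}
The right side lies strictly between $0$ and $k(0,1)$, uniformly on the compact set $B$. Since $k$ decreases strictly with $|M|$, Eq.~\eqref{bal1} has a unique root $M_\cL>0$ for all large $M_Q$. This root is continuous in $z$ and converges uniformly to its limit.

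The right sides of Eqs.~\eqref{bal2} and~\eqref{bal3} are positive, the latter because $2x_1>x_2$, and they are $O(1/M_Q)$. Each left side decreases to zero as the scalar mass grows, starting from a value that stays bounded away from zero. So these equations fix $M_{X_1}$ and $M_{X_2}$. All stationarity conditions now hold exactly at finite $M_Q$, and the chosen positions are the global minimum.

\paragraph{Step 5: charged leptons.}
As $M_Q\to\infty$, the points of $\cL$ approach those of $\cE$. The lepton matrix becomes diagonal, with entries
\[
\cM^e_{ii}=K\int_0^1dt\;Y_e(i-1+t)\,e^{(M_\cL-M_\cE)t}
\]
and a common constant $K>0$. For $Y_e=e^{\pm\alpha y}$, the pair $(\cM^e_{11},\cM^e_{22})$ is a nonzero multiple of $(1,e^{\pm\alpha})$. So there is a unique real $Y_e$ with $\cM^e_{11}=m_e$ and $\cM^e_{22}=m_\mu$. Equation~\eqref{rec} then gives $\cM^e_{33}=Tm_\mu-m_e=m_\tau$.

\paragraph{Step 6: the errors in the limit.}
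The lepton masses are exact. For the down-type quarks, $\hat m_k$ and $\hat\theta$ take their target values, so Eq.~\eqref{err} applies directly.

For the up-type quarks, $\hat N={\rm diag}(1,\cos\theta_u')N$ and $\hat m_3=m_t/\cos\theta'_u$. The factor $\cos\theta'_u$ shifts each $\ln\hat m_k$ by less than $2.3\times10^{-4}$. It shifts $\hat\theta$ by less than $2.6\times10^{-5}$, as one sees from
\[
\tan2\hat\theta=\frac{2\hat N_{12}\hat N_{22}}{\hat N_{22}^2-\hat N_{11}^2-\hat N_{12}^2}.
\]
In this sector $\zeta<10^{-4}$ and $\xi<10^{-6}$.

Thus every $\ln m$ is correct to $8\times10^{-4}$. Up to errors below $7\times10^{-5}$ in each entry, the mixing matrix is
\begin{equation}\label{Vlim}
R_{12}(\theta_u)^TR_{23}(\theta_u')^T\,{\rm diag}(e^{-i\varphi},1,e^{i\varphi'})\,R_{23}(\theta_d')R_{12}(\theta_d).
\end{equation}
For $\varphi'=0$ this is Eq.~\eqref{FX}. Turning on $\varphi'$ changes the $22$ entry of the product of the three middle factors by at most $\theta_u'\theta_d'|\varphi'|$. It changes the squared moduli of the $23$ and $32$ entries by at most $\theta_u'\theta_d'\varphi'^2$. The four moduli therefore move by less than $2\times10^{-6}$. Altogether they are correct to $8\times10^{-5}$.

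\paragraph{Step 7: removing the errors.}
At finite $M_Q$, use the parameters constructed above and the exact singlet vacuum with $\lambda\phi_0^2=1/M_Q$. Let $F(z)$ be the data point that this model produces. The map $F$ is continuous on $B$, and it converges uniformly to the map estimated in Step~6.

For large $M_Q$, every component of $F(z)-z$ is therefore smaller than the corresponding half-width of $B$. The map $z\mapsto z_*+z-F(z)$ sends $B$ into itself. By Brouwer's theorem it has a fixed point, and there $F(z)=z_*$. Complex conjugation of all $\cY$ and $\cY'$ reverses $J$ and leaves the masses and moduli unchanged. This proves Result C.

\subsection{An explicit parameter set}

Result C does not say how large $M_Q$ must be. We now give a parameter set with $M_Q=40$, that is $M_QL=120$. The largest bulk mass in the fit of Ref.~\cite{source} is $320/L$. The numbers below are evaluations of closed formulas and do not use the limit~\eqref{thin}. We neglect corrections of relative order $\lambda\phi^2/M_\Phi^2$, which can be made arbitrarily small, and write
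\begin{equation}
Y_\psi=C_\psi\bigl[e^{\alpha(y-1)}+c_\psi e^{-\alpha(y-1)}\bigr].
\end{equation}
We take
\begin{equation}\label{bench}
\begin{gathered}
\alpha=2.75,\quad M_Q=40,\quad M_\cU=-2.436,\quad M_\cD=0.043,\quad M_\cE=0.13,\\
u_1=0.8664,\quad u_2=1.9332,\quad d_1=0.9564,\quad d_2=1.9708,\\
(C_u,C_d,C_e)=(1569.5,\ 57.405,\ 17.464)~{\rm MeV},\\
c_u=-0.1935,\quad c_d=-0.9676-0.9654\,i,\quad c_e=-0.07102 .
\end{gathered}
\end{equation}

The other three bulk masses are the roots of Eqs.~\eqref{bal1}--\eqref{bal3}. The integrals there are differences of
\begin{equation}
-\partial_\ell e=\frac1{8\pi^2\ell^5}\sum_{j\ge1}\frac{h(j|M|\ell)}{j^5},\qquad
-\partial_\ell e_X=\frac1{32\pi^2\ell^5}\sum_{j\ge1}(-1)^{j+1}\frac{h(j|M|\ell)}{j^5},
\end{equation}
where $h(t)=e^{-2t}(2t^3+5t^2+6t+3)$. The roots are
\begin{equation}
M_\cL\simeq2.010,\qquad M_{X_1}\simeq2.860,\qquad M_{X_2}\simeq5.340 .
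\end{equation}
At these values the two sides of the three equations, multiplied by $8\pi^2$, are $0.6067$, $8.13$ and $2.97$. The positions in Eq.~\eqref{bench} are thus the global minimum of $E$.

For a quark singlet with mass $M$ and points $i-\delta_i$, put $\kappa=M_Q-M$, $n_j=n(M,\ell_j)$ and
\[
Z(y)=\frac{C\sqrt{2M_Q}}{\kappa+\alpha}\Bigl[e^{\alpha(y-1)}+c\,\frac{\kappa+\alpha}{\kappa-\alpha}\,e^{-\alpha(y-1)}\Bigr].
\]
Up to relative terms below $10^{-12}$, Eq.~\eqref{overlap} gives
\begin{equation}
\begin{aligned}
\cM_{ii}&=n_i\,e^{-M_Q\delta_i}Z(i-\delta_i)\quad(i=1,2),\qquad \cM_{33}=n_3Z(3),\\
\cM_{12}&=n_2\,e^{M(1-\delta_2)}\bigl[Z(1)-e^{-\kappa\delta_1}Z(1-\delta_1)\bigr],\\
\cM_{23}&=n_3\,e^{M}\bigl[Z(2)-e^{-\kappa\delta_2}Z(2-\delta_2)\bigr].
\end{aligned}
\end{equation}
The nonzero lepton entries $11,21,22,32,33$ are the integrals~\eqref{overlap} over $(0,u_1)$, $(u_1,1)$, $(1,d_2)$, $(d_2,2)$ and $(2,3)$. In MeV we find
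\begin{gather}
\cM^u\simeq\begin{pmatrix}1.2355&55.12&0\\0&617.9&894.5\\0&0&168259\end{pmatrix},\qquad
|\cM^d_{ij}|\simeq\begin{pmatrix}2.740&10.842&0\\0&52.145&134.3\\0&0&2835.8\end{pmatrix},\nonumber\\
\cM^e\simeq\begin{pmatrix}0.4829&0&0\\0.419&101.76&0\\0&1.890&1728.6\end{pmatrix},
\end{gather}
with $\arg(\cM^d_{12}\cM^{d*}_{22})\simeq-92.70^\circ$ and $\arg(\cM^d_{23}\cM^{d*}_{33})\simeq-0.24^\circ$. The factorization~\eqref{factor} gives $\tan\theta_u\simeq0.08921$, $\sin\theta_d\simeq0.2043$ and $\Theta\simeq0.04201$. Table~\ref{tab} lists the observables. Each is within $0.5\%$ of its central value.

\begin{table}[ht]
\centering
\begin{tabular}{lrr@{\qquad}lrr}
\toprule
&model&data&&model&data\\
\midrule
$m_u$&1.231&1.23&$m_\mu$&101.76&101.766\\
$m_c$&620.3&620&$m_\tau$&1728.6&1728.56\\
$m_t$&168260&168260&$|V_{us}|$&0.2250&0.22501\\
$m_d$&2.682&2.67&$|V_{ub}|$&0.00373&0.003732\\
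$m_s$&53.21&53.16&$|V_{cb}|$&0.0418&0.04183\\
$m_b$&2839&2839&$|V_{td}|$&0.00858&0.00858\\
$m_e$&0.4829&0.48307&$10^5J$&3.12&3.12\\
\bottomrule
\end{tabular}
\caption{Observables for the parameters~\eqref{bench}. The data are the running masses at $M_Z$ in MeV~\cite{HZ} and the central values of the global CKM fit~\cite{PDG}.}
\label{tab}
\end{table}

\section{Conclusion and Discussion}\label{sec:concl}

We have shown that point interactions stabilized by the Casimir energy can give all charged fermion masses and the complete CKM matrix. The minimal model cannot do so. Its published fit uses an unstable profile, and its stable vacua obey the inequality~\eqref{nogo}. In the extended model, the off-diagonal entries come from displacements fixed by a strictly convex energy, and the CP phase comes from the derivative Yukawa coupling, so a circle is not needed. In the explicit parameter set no point felt by a fermion moves by more than $0.045L$, and the hierarchy $m_t/m_u\sim10^5$ arises from bulk masses of at most $120/L$.

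The construction has several limitations.
\begin{itemize}
\item Result C adjusts $M_\cU,M_\cD,M_\cL,M_{X_1},M_{X_2},M_\Phi$ and seven real Yukawa parameters, and the pattern~\eqref{share} is an input. The Casimir energy fixes $q_1$, $q_2$ and the ratio of the displacements of $u_1$ and $u_2$. The other three displacements are controlled by bulk masses.
\item The derivative coupling is not a small correction. In the explicit set, $|M_\Phi\cY'/\cY|=|1-c|/|1+c|$ lies between $1.1$ and $2.3$, and the electron mass involves a cancellation of about one part in ten. The weak-field profile requires $L_\pm$ close to the phase boundary found in Ref.~\cite{FNOS}.
\item Our statements hold at the same order as those of Ref.~\cite{source}. Higher loops, mixing with massive modes and the stabilization of $L$ are not included.
\end{itemize}

A natural next step is to include right-handed neutrinos. As bulk singlets they also exert a repulsive Casimir force, and it would be interesting to see whether they can replace $X_1$ and $X_2$ while reproducing the lepton mixing.

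\end{document}
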